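\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Average deviation of Huber volatility proxies:\\ An elementary proof via asymmetric clipping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ranking of volatility forecasts is reliable only if the errors of the volatility proxy average out over time. The main theorem of Wang, An and Zhu (2021) bounds this average for the exponentially weighted Huber proxy, assuming that returns have four moments. We give a short, self-contained proof. With high probability, each proxy is dominated by a sum of asymmetrically clipped squared returns. Regrouping these sums by return leaves independent variables, to which Chernoff's method applies. The proof uses no concentration inequality for time series, removes the strong convexity hypothesis and gives an explicit constant. One smoothness term of the original statement is misprinted. We show that the printed inequality is false, and prove the intended one with a smaller coefficient.
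\end{abstract}

\section{Introduction}

Risk managers regularly have to choose between forecasts of a volatility that they never observe, so they score the forecasts against a proxy. \citet{patton2011} characterized the losses for which an unbiased proxy preserves the ranking in expectation. \citet{waz2021}, henceforth WAZ, asked when the ranking also survives with high probability in a finite sample of heavy-tailed returns. They recommend a proxy that minimizes an exponentially weighted Huber loss on a rolling window. Their main result, Theorem 5 of that paper, says that the errors of this proxy average out at the sub-Gaussian rate $\sqrt{z/T}$, where $T$ is the number of evaluation dates and the failure probability is $2e^{-z}$.

The difficulty is that the proxies are defined implicitly and that neighboring windows share most of their data. WAZ treat the proxies as a dependent time series. They first localize each proxy. They then bound its sensitivity to one return by a perturbation lemma, for which they assume strong convexity. Next they apply a non-stationary extension of the Bernstein inequality of \citet{zhang2021}, omitting the proof of the extension. Finally, they extract the bias from the estimating equation. We know of no other proof.

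In this note we replace each proxy by an explicit upper bound that is \emph{additive} in the data. The replacement follows from monotonicity alone (Lemma \ref{lem:clip}). One additive bound then serves for localization, bias and fluctuation. The overlap of the windows is handled by exchanging two sums (Lemma \ref{lem:sum}). The only probabilistic tools are independence, Markov's inequality and the union bound.

The statement of WAZ needs one correction. A factor $1/c_t$, the reciprocal of the robustification parameter, is lost between two lines of their proof, and the affected term also needs an absolute value. Proposition \ref{prop:ex} shows that the inequality as printed cannot be proved. Theorem \ref{thm:main} is the corrected inequality, for all window lengths and decay rates, under a subset of the original hypotheses. Our comments and theorem numbers refer to the arXiv text of October 2021; we have not checked later versions.

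Several ingredients have a history. The view of the Huber estimator as a mean Winsorized around itself goes back to \citet{huber1964}. Bounding the exponential of a score by a quadratic is the device of \citet{catoni2012}. It was applied to the Huber loss by \citet{fan2017} and to the weighted loss by WAZ, and our localization step is the same calculation. Evaluating the score at a truncated version of the estimator is a scalar form of the localization used by \citet{sun2020}. The closest antecedents of Lemma \ref{lem:clip} are the non-asymptotic Bahadur representation of \citet{zhou2018} and the work of \citet{mathieu2022}, who compares the tail of an M-estimator with that of a sum of scores. These results concern one estimator and carry a random remainder or a constant factor. Lemma \ref{lem:clip} is a pathwise inequality with neither, which is why it can be summed over windows. \citet{liu2021} prove a Bernstein inequality without logarithmic losses for bounded Lipschitz functions of stationary linear processes; Lemma \ref{lem:sum} is an elementary relative for additive, non-stationary sums. None of these results is used in our proofs.

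Section \ref{sec2} recalls how the average deviation enters forecast comparison. Section \ref{sec3} states the results, and Section \ref{sec4} discusses their scope. The proofs are in the appendix.

\section{Forecast comparison with a proxy}\label{sec2}

The robust losses of \citet{patton2011}, which include the squared error and the quasi-likelihood loss, have the form $L(\sigma^2,h)=f(h)+B(\sigma^2)+\Gamma(h)\sigma^2$. Let $h_{1t}$ and $h_{2t}$ be two predictors that are independent of the proxy $\hat\sigma_t^2$. Assuming that the expectations exist, put
\[
\eta_t=\EE\{L(\sigma_t^2,h_{2t})-L(\sigma_t^2,h_{1t})\},\qquad
q_t=\sigma_t^2\,\EE\{\Gamma(h_{1t})-\Gamma(h_{2t})\}.
\]
Then
\[
\EE\{L(\hat\sigma_t^2,h_{2t})-L(\hat\sigma_t^2,h_{1t})\mid\hat\sigma_t^2\}
=\eta_t-(\hat\sigma_t^2/\sigma_t^2-1)q_t .
\]
Thus the proxy preserves the ranking as long as $T^{-1}\sum_t(\hat\sigma_t^2/\sigma_t^2-1)q_t$ stays below the true gap $T^{-1}\sum_t\eta_t$. The coefficients $q_t$ are deterministic and may have either sign.

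\section{Deviation of robust proxies}\label{sec3}

\subsection{Setup and notation}

We work in the model of WAZ.

\begin{assumption}\label{ass}
The returns $X_s$ are independent, with mean zero, deterministic variances $\sigma_s^2>0$ and $\kappa_s:=\EE(X_s^2-\sigma_s^2)^2<\infty$.
\end{assumption}

Fix a window length $m\ge0$ and a decay rate $\lambda\in(0,1]$. Set $w_j=\lambda^j/\sum_{i=0}^m\lambda^i$ for $0\le j\le m$, and $w_{s,t}=w_{s-t}$. Throughout, $t$ ranges over $[T]=\{1,\dots,T\}$, and for a given $t$ the index $s$ ranges over $\{t,\dots,t+m\}$. The effective sample size, which WAZ denote by $n^\dagger_{\rm eff}$, is $n=1/\sum_jw_j^2$. The smoothness and moment parameters are
\[
\delta_{0,t}=\sum_sw_{s,t}(\sigma_s^2-\sigma_t^2),\qquad
\delta_{1,t}=\sum_sw_{s,t}^2(\sigma_s^2-\sigma_t^2)^2,
\]
\[
\kappa_t^\dagger=n\sum_sw_{s,t}^2\kappa_s,\qquad
K=\max_{t\in[T]}\ \max_{t\le s\le t+m}\kappa_s/\sigma_t^4 .
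\]
Note that $\kappa_t^\dagger\le K\sigma_t^4$. We take $\kappa_t^\dagger>0$, as is implicit in WAZ, whose conditions divide by it.

\subsection{The weighted Huber proxy}

The Huber loss $\ell_\tau(x)$ equals $x^2/2$ for $|x|\le\tau$ and $\tau|x|-\tau^2/2$ otherwise. Given $z>0$, the proxy $(\hat\sigma_H)_t^2$ is any minimizer of
\begin{equation}\label{eq:loss}
\cL_t(\theta)=\sum_sw_{s,t}\,\ell_{c_t/w_{s,t}}(X_s^2-\theta),
\qquad\text{where}\quad c_t=\frac1n\sqrt{\frac{\kappa_t^\dagger T}{z}} .
\end{equation}
Equivalently, with $\psi(u)=\max\{-1,\min(u,1)\}$, it is any solution $\theta$ of
\begin{equation}\label{eq:score}
\sum_s\psi\{w_{s,t}(X_s^2-\theta)/c_t\}=0 .
\end{equation}

\subsection{Average deviation bounds}

Conditions 1--3 below are those of Theorem 5 in WAZ.

\begin{thm}\label{thm:main}
Let Assumption \ref{ass} hold, and let $c,z>0$ satisfy
\begin{enumerate}
\item $2|\delta_{0,t}|/\sqrt{\kappa_t^\dagger}+4n\delta_{1,t}/(\kappa_t^\dagger\sqrt T)\le c$ for all $t\in[T]$;
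\item $n\ge2c^{-1}\{1+\log(2T)/z\}\sqrt T$;
\item $\sqrt T\ge16cz$ and $T\ge16z$.
\end{enumerate}
Then for any deterministic $q_1,\dots,q_T\in[-Q,Q]$, with probability at least $1-2e^{-z}$,
\begin{equation}\label{eq:main}
\frac1T\sum_{t=1}^T\bigg\{\frac{(\hat\sigma_H)_t^2}{\sigma_t^2}-1\bigg\}q_t
\le3Q\sqrt{\frac{Kz}{T}}
+\frac1T\sum_{t=1}^T\frac{\delta_{0,t}q_t}{\sigma_t^2}
+\frac1T\sum_{t=1}^T\frac{\delta_{1,t}|q_t|}{2c_t\sigma_t^2}.
\end{equation}
\end{thm}

\begin{rem}\label{rem:compare}
WAZ impose a fourth condition: each $\cL_t$ is $\alpha$-strongly convex on the interval $|\theta-\sigma_t^2|<(2c+2)\sqrt{\kappa_t^\dagger z}$. The right side of their bound is printed as
\begin{equation}\label{eq:printed}
CQ\sqrt{\frac zT}+\frac1T\sum_{t=1}^T\frac{(\delta_{0,t}+4\delta_{1,t})q_t}{\sigma_t^2},
\qquad C=C(K,\alpha).
\end{equation}
The term in $\delta_{1,t}$ has the wrong units. Multiplying the returns by $a$ multiplies it by $a^2$, while the hypotheses and all other terms are unchanged. In their bias calculation, this term comes from summing $4w_{s,t}^2(\sigma_s^2-\sigma_t^2)^2/c_t$ over $s$. That gives $4\delta_{1,t}/c_t$, which their next display records as $4\delta_{1,t}$. Since it bounds an error of unknown sign, it must also be multiplied by $|q_t|$. The intended term is therefore $4\delta_{1,t}|q_t|/(c_t\sigma_t^2)$. Theorem \ref{thm:main} proves the intended bound with $1/2$ in place of $4$, with $C=3\sqrt K$, and without the fourth condition.
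\end{rem}

\begin{rem}
Theorem \ref{thm:main} gives \eqref{eq:printed} verbatim if $q_t\ge0$ and $c_t\ge1/8$ for all $t$. Moreover, to justify their tuning procedure, WAZ assume in their Theorem 2 that $n\delta_{1,t}\le\beta\kappa_t^\dagger$ for a constant $\beta$. In that case $\delta_{1,t}/(c_t\sigma_t^2)\le\beta\sqrt{Kz/T}$. The last term of \eqref{eq:main} can then be deleted altogether, at the price of replacing $3$ by $3+\beta/2$.
\end{rem}

The next result shows that the correction is unavoidable, even for nonnegative $q_t$.

\begin{prop}\label{prop:ex}
There is a sequence of models with $T\to\infty$, $z=K=1$ and $q_t\equiv1$ that satisfy Assumption \ref{ass}, Conditions 1--3 and, surely, the fourth condition with $\alpha=1/2$, and that have the following property. For every fixed $C$ and all large $T$, the left side of \eqref{eq:main} exceeds \eqref{eq:printed} with probability one. The same models show that the coefficient $1/2$ in the last term of \eqref{eq:main} cannot be lowered to $1/5$.
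\end{prop}

WAZ also study the clipped proxy $(\hat\sigma_e)_t^2=\sum_s\min(w_{s,t}X_s^2,\tilde c_t)$. Here $\tilde\kappa_t^\dagger$, $\tilde c_t$ and $\tilde K$ are defined like $\kappa_t^\dagger$, $c_t$ and $K$, with $\tilde\kappa_s=\EE X_s^4$ in place of $\kappa_s$. This proxy is already additive, so our argument also gives their Theorem 4, with none of its three conditions.

\begin{thm}\label{thm:clipped}
Under Assumption \ref{ass}, for any $z>0$ and any deterministic $q_1,\dots,q_T\in[-Q,Q]$, with probability at least $1-e^{-z}$,
\[
\frac1T\sum_{t=1}^T\bigg\{\frac{(\hat\sigma_e)_t^2}{\sigma_t^2}-1\bigg\}q_t
\le3Q\sqrt{\frac{\tilde Kz}{T}}+\frac1T\sum_{t=1}^T\frac{\delta_{0,t}q_t}{\sigma_t^2}.
\]
\end{thm}

\section{Discussions}\label{sec4}

The Huber proxy behaves like a clipped average whose clipping interval is anchored at the true variance. This explains why only central moments appear in Theorem \ref{thm:main}. Conditions 1--3 are used only to keep the proxies within range of this comparison. The exponential form of the weights is used only through the two inequalities \eqref{eq:weights}, so the results extend to any positive weights that sum to one and satisfy them.

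Like the theorems of WAZ that they replace, our results use deterministic robustification parameters and independent returns. We do not treat data-driven tuning, nor the additional randomness of the predictors, which is the subject of their Theorem 7.

\appendix
\section{Proofs}

Summing geometric series gives $nw_0=(1+\lambda)/(1+\lambda^{m+1})\in[1,2]$. Hence, for $0\le k\le m$,
\begin{equation}\label{eq:weights}
w_k\le\frac2n\qquad\text{and}\qquad\sum_{j=k}^mw_j\le\frac{w_k}{w_0}\le nw_k .
\end{equation}
Let $g(u)=\psi(u-\tfrac12)+\tfrac12$, which is $u$ clipped to $[-\tfrac12,\tfrac32]$. It satisfies
\begin{equation}\label{eq:g}
g(u)\le u+u^2/2\qquad\text{and}\qquad e^{g(u)}\le1+u+u^2 .
\end{equation}
The first bound follows from $g(u)\le\max(u,-\tfrac12)$. For the second, note that $e^v\le1+v+v^2=\tfrac34+(v+\tfrac12)^2$ for $v\le\tfrac32$, and that $|g(u)+\tfrac12|\le|u+\tfrac12|$.

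\begin{lem}\label{lem:clip}
If real numbers $d,u_0,\dots,u_m$ satisfy $\sum_j\psi(u_j-w_jd)=0$, then
\[
\min(d,n/4)\le\sum_jg(u_j).
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:clip}]
Let $\theta=\min(d,n/4)$, so that $w_j\theta\le\tfrac12$ by \eqref{eq:weights}. Both $\psi$ and $v\mapsto\psi(u_j-v)+v$ are nondecreasing. Therefore
\[
\psi(u_j-w_jd)\le\psi(u_j-w_j\theta)\le g(u_j)-w_j\theta .
\]
Now sum over $j$.
\end{proof}

\begin{lem}\label{lem:sum}
Suppose that $D_{s,t}$ and $\xi_s\ge0$ are functions of $X_s$ alone, with $\EE\xi_s^2\le1$ and
\[
|D_{s,t}|\le\min\big\{2\sqrt{T/z}\big/n,\ w_{s,t}\xi_s\big\}.
\]
Then $\sum_t\sum_s(D_{s,t}-\EE D_{s,t})\le\tfrac52\sqrt{Tz}$ with probability at least $1-e^{-z}$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:sum}]
Put $A=2\sqrt{T/z}$. For $1\le s\le T+m$, summing over those $t\in[T]$ whose window contains $s$, define
\[
W_s=\frac1A\sum_tD_{s,t},\qquad\rho_s=\sum_tw_{s,t},\qquad F_s(x)=\sum_t\min(1/n,w_{s,t}x).
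\]
The $W_s$ are independent and $|W_s|\le F_s(\xi_s/A)$. Also $\rho_s\le1$ and $\sum_s\rho_s=T$.

Away from its kinks, the slope of $F_s$ at $x>0$ is the sum of those $w_{s,t}$ that are below $1/(nx)$. By \eqref{eq:weights}, this slope is at most $\min(\rho_s,1/x)$. Integrating, with $y=\rho_s\xi_s/A$, we get $|W_s|\le y$ if $y\le1$ and $|W_s|\le1+\log y$ if $y>1$. In both cases
\[
e^{W_s}-1-W_s\le e^{|W_s|}-1-|W_s|\le y^2 ,
\]
because $e^y-1-y\le y^2$ in the first case and $ey-2\le y^2$ in the second. Thus $\EE e^{W_s}\le\exp(\EE W_s+\rho_s^2/A^2)$, and by independence
\[
\EE\exp\sum_s(W_s-\EE W_s)\le e^{T/A^2}=e^{z/4}.
\]
By Markov's inequality, $\sum_s(W_s-\EE W_s)\le5z/4$ with probability at least $1-e^{-z}$. Multiplying by $A$ gives the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We may assume $Q>0$ and $z\ge1/4$, since otherwise the claim is trivial. Choose $\epsilon_t\in\{-1,1\}$ with $q_t=\epsilon_t|q_t|$, and set
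\[
u_{s,t}=\frac{\epsilon_tw_{s,t}(X_s^2-\sigma_t^2)}{c_t},\qquad
d_t=\frac{\epsilon_t\{(\hat\sigma_H)_t^2-\sigma_t^2\}}{c_t},\qquad
U_t=\sum_sg(u_{s,t}),\qquad
b_t=\frac{|q_t|c_t}{\sigma_t^2}.
\]
The left side of \eqref{eq:main} is $T^{-1}\sum_tb_td_t$, and $0\le b_t\le Q\sqrt{KT/z}\big/n$. By the definition of $c_t$,
\begin{equation}\label{eq:moments}
\sum_s\EE u_{s,t}=\frac{\epsilon_t\delta_{0,t}}{c_t},\qquad
\sum_s\EE u_{s,t}^2=\frac{nz}{T}+\frac{\delta_{1,t}}{c_t^2}.
\end{equation}

\emph{Localization.} Conditions 1--3 give
\[
\frac{|\delta_{0,t}|}{c_t}\le\frac{cn\sqrt z}{2\sqrt T}\le\frac n{16},\qquad
\frac{nz}T\le\frac n{16},\qquad
\frac{\delta_{1,t}}{c_t^2}\le\frac{cnz}{4\sqrt T}\le\frac n{64},\qquad
n\ge32\{z+\log(2T)\}.
\]
So \eqref{eq:g}, \eqref{eq:moments} and independence yield $\EE e^{U_t}\le e^{9n/64}$, whence
\[
\PP(U_t\ge n/4)\le e^{-7n/64}\le e^{-z}/T .
\]
With probability at least $1-e^{-z}$, we therefore have $U_t<n/4$ for every $t$. As $\psi$ is odd, \eqref{eq:score} reads $\sum_s\psi(u_{s,t}-w_{s,t}d_t)=0$. On that event, Lemma \ref{lem:clip} gives $d_t\le U_t$ for every $t$, and so
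\begin{equation}\label{eq:dom}
\sum_tb_td_t\le S:=\sum_tb_tU_t .
\end{equation}

\emph{Bias.} By \eqref{eq:g}, \eqref{eq:moments} and the bound on $b_t$,
\begin{equation}\label{eq:bias}
\EE S\le\frac12Q\sqrt{KTz}+\sum_t\frac{\delta_{0,t}q_t}{\sigma_t^2}+\sum_t\frac{\delta_{1,t}|q_t|}{2c_t\sigma_t^2}.
\end{equation}

\emph{Fluctuation.} Take
\[
D_{s,t}=\frac{b_t\{g(u_{s,t})-g(\EE u_{s,t})\}}{Q\sqrt K},\qquad
\xi_s=\frac{|X_s^2-\sigma_s^2|}{\sqrt{\kappa_s}},
\]
with $\xi_s=0$ if $\kappa_s=0$. The range of $g$ has length $2$, so $|D_{s,t}|\le2\sqrt{T/z}\big/n$. Since $g$ is $1$-Lipschitz and $\kappa_s\le K\sigma_t^4$, we also have, almost surely,
\[
|D_{s,t}|\le\frac{w_{s,t}|X_s^2-\sigma_s^2|}{\sigma_t^2\sqrt K}\le w_{s,t}\xi_s .
\]
Lemma \ref{lem:sum} now shows that $S-\EE S\le\tfrac52Q\sqrt{KTz}$ with probability at least $1-e^{-z}$. Combining this with \eqref{eq:dom} and \eqref{eq:bias} and dividing by $T$ proves \eqref{eq:main}.
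\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:ex}]
Let $T$ be a multiple of $25$, and take $\lambda=1$, $n=m+1=16T$, $z=1$ and $c=\sqrt T/16$. Give the returns independent symmetric signs. Let $X_s^2=1$ for all $s$, with two exceptions: $X_s^2=1/2$ for $T<s\le T+T/25$, and $X_{2T}^2$ is uniform on $\{0,2\}$. Every window contains all the exceptional times, and those with $X_s^2=1/2$ make up a fraction $p=1/400$ of it. For $t\in[T]$,
\[
\sigma_t^2=K=1,\qquad\kappa_t^\dagger=\frac1n,\qquad c_t=\frac1{4n},\qquad
\delta_{0,t}=-\frac p2,\qquad\delta_{1,t}=\frac p{4n}.
\]
The left side of Condition 1 is $20p\sqrt T<c$. Condition 2 reads $16T\ge32\{1+\log(2T)\}$, which holds, and Condition 3 is clear.

The Huber threshold is $c_t/w_{s,t}=1/4$. For $|\theta-1|<1/4$, the ordinary observations lie in the quadratic part of the loss and the exceptional ones in the linear part. Hence $\cL_t''(\theta)=1-p-1/n>1/2$ there. The interval in the fourth condition has radius $1/32+1/(2\sqrt T)<1/4$, so that condition holds with $\alpha=1/2$. Solving \eqref{eq:score} on $|\theta-1|<1/4$ gives the unique minimizer
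\[
(\hat\sigma_H)_t^2-1=\frac{-p\pm1/n}{4(1-p-1/n)},
\]
where the sign is determined by $X_{2T}^2$. For either sign, the left side of \eqref{eq:main} tends to $-p/\{4(1-p)\}=-1/1596$. The bound \eqref{eq:printed} tends to $-p/2=-1/800$, which is smaller.

Finally, $\delta_{1,t}/c_t=p$. With coefficient $1/5$, the right side of \eqref{eq:main} would tend to $-3p/10$, which is also smaller than $-1/1596$. For each large $T$, continuity shows that the example persists for $\lambda<1$ sufficiently close to $1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:clipped}]
Assume $Q>0$. Since $0\le v-\min(v,\tilde c_t)\le v^2/(4\tilde c_t)$ for $v\ge0$,
\[
\big|\EE(\hat\sigma_e)_t^2-\sigma_t^2-\delta_{0,t}\big|
\le\frac{\tilde\kappa_t^\dagger}{4n\tilde c_t}
\le\frac{\sigma_t^2}4\sqrt{\frac{\tilde Kz}T}.
\]
For the fluctuation, apply Lemma \ref{lem:sum} with
\[
D_{s,t}=\frac{q_t\min(w_{s,t}X_s^2,\tilde c_t)}{\sigma_t^2Q\sqrt{\tilde K}},\qquad
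\xi_s=\frac{X_s^2}{\sqrt{\tilde\kappa_s}} .
\]
The two contributions add up to a constant $\tfrac14+\tfrac52<3$.
\end{proof}

\end{document}
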